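# Spectral Clustering at the Kesten–Stigum Threshold: The Bethe Hessian and the Regularized Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two spectral methods for the stochastic block model with bounded average degree $d>1$. Saade, Krzakala and Zdeborová conjectured that the eigenvectors of the Bethe Hessian detect communities down to the Kesten–Stigum threshold. This was known for sufficiently large $d$. We prove it for every $d>1$ and identify the limits of the outlying eigenvalues and of the eigenvector overlaps. For two symmetric communities, the signs of the second eigenvector beat random guessing whenever any estimator does. We also find the phase diagram of the Laplacian with regularization $\tau>0$. A community direction with correlation $\theta$ along an edge appears in the leading eigenvectors if $\theta^{-2}<1+\tau<d^2\theta^2$, and does not if either inequality is reversed. Hence $\tau=d-1$ is the only choice that reaches the threshold. The proofs use a population eigenvector that depends on the graph, together with an $\ell_2$ approximation of the sample eigenvector.

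## 1 Introduction

We consider community detection in a sparse random graph on $n$ vertices. The labels $z_1,\dots,z_n$ are drawn independently from a positive probability vector $\pi$ on $k$ communities. Given the labels, the entries of the adjacency matrix $A$ above the diagonal are independent, with
$$\mathbb P(A_{ij}=1\mid z)=Q_{z_iz_j}/n. \tag{1}$$
Here $Q$ is a fixed symmetric nonnegative matrix, some power of which is positive. As usual, all communities have the same expected degree: $\sum_bQ_{ab}\pi_b=d>1$ for every $a$.

The Markov matrix $Q\,\mathrm{diag}(\pi)/d$ is reversible. It has eigenvalues $1=\theta_1>\theta_2\ge\dots\ge\theta_k$, with eigenfunctions $\phi_1=1,\phi_2,\dots,\phi_k$ that are orthonormal in $L^2(\pi)$. The communities are encoded by the vectors $\varphi_a:=(\phi_a(z_i))_{i\le n}$. Direction $a$ is above the *Kesten–Stigum threshold* if $d\theta_a^2>1$.

The basic example is the *symmetric model*. Its labels are uniform on $\{\pm1\}$, and $Q$ equals $c_{\rm in}$ on the diagonal and $c_{\rm out}$ off it, with $c_{\rm in}>c_{\rm out}>0$. Then $d=(c_{\rm in}+c_{\rm out})/2$, $\theta:=\theta_2=(c_{\rm in}-c_{\rm out})/(2d)$ and $\varphi_2=z$. An estimator is judged by
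$$\mathrm{err}(\hat z,z):=\min_{b=\pm1}\frac1n\sum_{i=1}^n\mathbb I\{\hat z_i\ne bz_i\}.$$
If $d\theta^2\le1$, the error of every estimator tends to $1/2$ [17].

Let $D$ be the diagonal matrix of degrees. Saade, Krzakala and Zdeborová [20] proposed to cluster with the lowest eigenvectors of the *Bethe Hessian*
$$H(t):=(t^2-1)I-tA+D \tag{2}$$
at $t=\sqrt d$. They conjectured that this works all the way down to the threshold. Stephan and Zhu [21] proved that the eigenvectors give weak recovery when $d$ is sufficiently large. Do they do so at every degree, arbitrarily close to the threshold?

The answer is yes. We state it here for the symmetric model, and Theorem 5 treats the general model (1). For a vector $v$, let $\hat z(v)$ be its vector of signs, with zero entries decided by fair coins.

**Theorem 1.** *In the symmetric model, assume $d\theta^2>1$. Let $v$ be an eigenvector for the second smallest eigenvalue of $H(\sqrt d)$. This eigenvalue converges in probability to a negative constant, and $\mathrm{err}(\hat z(v),z)$ converges in probability to a constant smaller than $1/2$. The same holds if $d$ is replaced by the observed average degree.*

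The proof adapts two ideas from Zhang's analysis of phase synchronization [22]. The first concerns the population eigenvector. Zhang does not use the eigenvector of the expected data matrix. He conditions on the observation graph, and obtains the truth multiplied entrywise by the Perron vector of that graph. A block model has no separate observation graph, but it has one locally: a neighborhood is a random tree whose shape does not depend on the labels. Conditioning on this tree gives a population eigenvector that is again the truth times a nonnegative function of the graph. Nonnegativity rules out cancellation and reduces the problem to a growth rate. We compute this rate exactly at the edge of the spectrum.

The second idea is to approximate the sample eigenvector in $\ell_2$ by an explicit vector, and to analyze the rounding step on that vector. In [22], one multiplication by the data matrix is enough. At bounded degree the noise is as large as the signal, and we use a polynomial of large fixed degree.

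*Regularized Spectral Clustering.* Our route to Theorem 1 passes through a second popular matrix [5, 19],
$$L_\tau:=D_\tau^{-1/2}AD_\tau^{-1/2},\qquad D_\tau:=D+\tau I,\qquad\tau>0. \tag{3}$$
Its *leading* eigenvectors are those whose eigenvalues have the largest modulus. The next result, a special case of those in Section 2, tells which values of $\tau$ work.

**Theorem 2.** *Consider the symmetric model and fix $\tau>0$.*

1. *If $1+\tau<\theta^{-2}$ or $1+\tau>d^2\theta^2$, the span of the leading $o(n)$ eigenvectors of $L_\tau$ is asymptotically orthogonal to $z$.*
2. *If $\theta^{-2}<1+\tau<d^2\theta^2$, then with probability as close to one as desired, a bounded number of leading eigenvectors capture a fixed positive fraction of $\|z\|^2$.*
3. *If $d\le1+\tau<d^2\theta^2$ and $u$ is the second eigenvector, then $\mathrm{err}(\hat z(u),z)$ converges in probability to a constant smaller than $1/2$.*

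The window in part 2 is nonempty exactly when $d\theta^2>1$. It shrinks to the single value $\tau=d-1$ at the threshold.

*Related Literature.* The threshold was predicted in [7] and attained in [15, 18]. Bordenave, Lelarge and Massoulié [4] attained it with the non-backtracking matrix, which is not symmetric and is indexed by directed edges.

The closest work on the Bethe Hessian is [21]. It counts the negative outliers for $d\ge2$, proves weak recovery for large $d$, and locates the outliers as $d\to\infty$. Mohanty, Raghavendra and Wu [16] reach the threshold by combining the Bethe Hessian with matrices of non-backtracking walks. We claim no novelty for the count of outliers. To our knowledge, their limits at fixed $d$ and the guarantee for the unmodified eigenvectors at every $d>1$ are new.

Regularization was introduced in [2, 5, 19]. The bounded-degree guarantees of [13], for a related regularization, need a signal-to-noise ratio above a large constant. The effect of small dangling trees is studied in [23]. Dall'Amico, Couillet and Tremblay [6] pointed out the link between (2) and (3), and singled out $\tau=\theta^{-2}-1$ by partly heuristic arguments. Tree recursions for sparse eigenvectors are also familiar from non-rigorous calculations in physics [12].

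*Organization.* Section 2 studies $L_\tau$, and Section 3 transfers the results to the Bethe Hessian. Section 4 discusses consequences and limitations. The proofs are in Section 5, except that of Lemma 3, which is in Section 6.

*Notation.* Throughout, $s:=\sqrt{1+\tau}$ and $L:=L_\tau$. Limits of random quantities as $n\to\infty$ are in probability, and "with high probability" means with probability tending to one. We write $x\asymp y$ if $x/y$ is bounded above and below by positive constants depending only on $d$ and $\tau$. In a tree with root $o$, the depth of $v$ is $|v|$, and $\delta_v:=\deg(v)+\tau$. The vertex set of the path from $u$ to $v$ is $[u,v]$, and $(u,v]$ omits $u$. We set $\mathrm{sgn}(0)=0$.

## 2 Regularized Spectral Clustering

### 2.1 The Population Eigenvector

Let $T$ be a Galton–Watson tree with Poisson$(d)$ offspring. Give the root a label drawn from $\pi$, and propagate labels along the edges by the Markov matrix $Q\,\mathrm{diag}(\pi)/d$. We use the following standard fact.

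**Lemma 1** (local convergence; see [4] and [11, Chapter 3]). *Let $F$ be a function of the labeled neighborhood of a fixed radius, bounded by a polynomial in the size of that neighborhood. Then the average of $F$ over the $n$ vertices converges to $\mathbb EF(T,o)$.*

The usual statement is for bounded $F$. Polynomial growth is allowed because neighborhood sizes have bounded moments of all orders, by comparison with a branching process.

Define $L_T$ by (3) on $T$. On every graph $\|L\|\le1$. On every tree, finite or not,
$$H(\pm s)=D_\tau\mp sA\succeq0,\qquad\text{that is,}\qquad\|L\|\le1/s. \tag{4}$$
To see this, sum $2s|x_ux_v|\le x_u^2+s^2x_v^2$ over all pairs of a parent $u$ and a child $v$.

For a polynomial $p$, the local limit of an entry of $p(L)\varphi_a$ is
$$X_a(p):=\sum_vp(L_T)_{ov}\,\phi_a(z_v).$$
Conditioning on the tree and on the label of the root gives
$$\mathbb E[X_a(p)\mid T,z_o]=\phi_a(z_o)\,\check X_a(p),\qquad\check X_a(p):=\sum_vp(L_T)_{ov}\,\theta_a^{|v|}. \tag{5}$$
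If $\theta_a\ge0$ and $p$ has nonnegative coefficients, then $\check X_a(p)\ge0$. Our population eigenvector will be a limit of (5). To choose $p$, define for $0<t\le s$
$$\Gamma_v(t):=\sum_{\ell\ge0}t^\ell(L_T^\ell)_{ov},\qquad\Sigma_h(t):=\mathbb E\sum_{|v|=h}\Gamma_v(t).$$

**Lemma 2.** *The limit $\rho(t,\tau):=\lim_h\Sigma_h(t)^{1/h}$ exists. We have $\Sigma_0(t)\asymp1$ and $\Sigma_h(t)\asymp t\rho(t,\tau)^{h-1}$ for $h\ge1$. Moreover:*

1. *As a function of $t$, $\rho$ is continuous and strictly increasing on $(0,s]$, is locally Lipschitz on $(0,s)$, and tends to $0$ as $t\to0$.*
2. *For fixed $t>1$, $\rho$ is continuous and strictly decreasing in $\tau\in[t^2-1,\infty)$, and tends to $0$ as $\tau\to\infty$.*
3. *At the endpoint $t=s$, we have $\rho(s,\tau)=\min\{s,d/s\}$.*

Call an index $a$ *visible* if $|\theta_a|\min\{s,d/s\}>1$, and *hidden* if $|\theta_a|\min\{s,d/s\}<1$. Thus $a$ is visible exactly when $\theta_a^{-2}<1+\tau<d^2\theta_a^2$. For a visible index, define $t_a\in(0,s)$ and $\lambda_a$ by
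$$|\theta_a|\,\rho(t_a,\tau)=1,\qquad\lambda_a:=\mathrm{sgn}(\theta_a)/t_a. \tag{6}$$
Then $|\lambda_a|>1/s$, and distinct values of $\theta_a$ give distinct values of $\lambda_a$.

**Proposition 1.** *There are probability measures $\nu_a$ on $[-1,1]$, depending only on $(d,\tau,\theta_a)$, such that for every continuous $f$,*
$$\tfrac1n\langle\varphi_a,f(L)\varphi_b\rangle\to\mathbb I\{a=b\}\int f\,d\nu_a. \tag{7}$$
*If $a$ is hidden, then $\nu_a(\{|x|\ge1/s\})=0$. If $a$ is visible, then $\nu_a$ is supported in $[-|\lambda_a|,|\lambda_a|]$ and $m_a:=\nu_a(\{\lambda_a\})>0$.*

### 2.2 Eigenvalues Outside the Bulk

Let $N(x)$ be the number of eigenvalues of $L$ with modulus greater than $x$. An atom of $\nu_a$ is useful only if few eigenvectors share it. The next lemma guarantees this for every $\tau>0$.

**Lemma 3.** *For every $\epsilon>0$, we have $\sup_n\mathbb EN(1/s+\epsilon)<\infty$.*

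The value $1/s$ is the true edge of the bulk. For $\tau\ge d-1$ we also have a sharp bound on the number of outliers.

**Proposition 2.** *Fix $\epsilon>0$. There is $c>0$ such that $N(1/s-\epsilon)\ge cn$ with high probability. If $\tau\ge d-1$, then with high probability $N(1/s+\epsilon)$ is at most the number of visible indices.*

Let $P_K$ be the projection onto the $K$ leading eigenvectors of $L$.

**Theorem 3.** *Fix $\tau>0$.*

1. *If $a$ is hidden and $K=o(n)$, then $\|P_K\varphi_a\|^2/n\to0$.*
2. *If $a$ is visible, then for every $\epsilon>0$ there is a constant $K$ such that, for all large $n$, $\|P_K\varphi_a\|^2/n\ge m_a-\epsilon$ with probability at least $1-\epsilon$.*

### 2.3 Approximation of the Eigenvectors and the Limiting Error

By Lemma 1 and (7), $\mathbb EX_a(p)^2=\int p^2\,d\nu_a$. Hence $p\mapsto X_a(p)$ extends to an isometry on $L^2(\nu_a)$. For a visible index, let $X_a$ be the image of the indicator of $\{\lambda_a\}$.

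This indicator has convenient approximations. Suppose $\theta_a>0$, and put
$$f_t(x):=\frac{1-t/t_a}{1-tx},\qquad0<t<t_a. \tag{8}$$
On the support of $\nu_a$ we have $0\le f_t\le1$, and $f_t$ tends to the indicator of $\{\lambda_a\}$ as $t\uparrow t_a$. The Taylor polynomials of $f_t$ have nonnegative coefficients and converge uniformly on the support. Passing to the limit in (5) gives the population eigenvector:
$$\mathbb E[X_a\mid T,z_o]=\phi_a(z_o)\,\check X_a,\qquad\check X_a\ge0,\qquad\mathbb E\check X_a=m_a>0. \tag{9}$$
Here $\check X_a$ is a function of $T$ alone. If $\theta_a<0$, use $f_t(-x)$ instead. Then (9) still holds, since $(L_T^\ell)_{ov}=0$ unless $\ell-|v|$ is even.

**Theorem 4.** *Assume $\tau\ge d-1$, and let $r$ be the number of visible indices. The $r$ leading eigenvalues of $L$ converge, as a multiset, to $\{\lambda_a:a\text{ visible}\}$. The modulus of the next one converges to $1/s$.*

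*For a visible $a$, let $\Pi_a$ project onto the eigenvectors whose eigenvalues converge to $\lambda_a$. Then*
$$\tfrac1n\langle\varphi_b,\Pi_a\varphi_c\rangle\to m_a\,\mathbb I\{b=c,\ \theta_b=\theta_a\}, \tag{10}$$
*and for every polynomial $p$,*
$$\tfrac1n\|\Pi_a\varphi_a-p(L)\varphi_a\|^2\to\mathbb E\big(X_a-X_a(p)\big)^2. \tag{11}$$
*The empirical law of the pairs $(z_i,(\Pi_a\varphi_a)_i)$ converges to the law of $(z_o,X_a)$.*

If $\theta_a$ is simple, $\Pi_a\varphi_a$ is a multiple of a sample eigenvector. The right side of (11) can be made arbitrarily small, so this eigenvector has an explicit $\ell_2$ approximation.

A positive inner product does not by itself make the signs of a vector informative. The next result handles the rounding.

**Proposition 3.** *In the symmetric model, assume $d\le1+\tau<d^2\theta^2$. Let $y$ be a random vector with $\|y-\Pi_2z\|/\sqrt n\to0$ that, with high probability, vanishes on every tree component of the graph. Then*
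$$\mathrm{err}(\hat z(y),z)\to\tfrac12\big(1-\mathbb E\,\mathrm{sgn}(z_oX_2)\big)<\tfrac12.$$

## 3 The Bethe Hessian

The two matrices are linked by the identity
$$H(t)-(t^2-1-\tau)I=D_\tau^{1/2}(I-tL_\tau)D_\tau^{1/2}. \tag{12}$$
So each negative eigenvalue of $H(t)$ corresponds to its own regularization $\tau>t^2-1$.

Fix $t\ge\sqrt d$, and let $r_+$ be the number of indices with $d\theta_a>t$. Lemma 2 gives $\rho(t,t^2-1)=d/t$. Therefore, for each $a\le r_+$, there is a unique $\tau_a>t^2-1$ with
$$\theta_a\,\rho(t,\tau_a)=1.$$
Put $E_a:=t^2-1-\tau_a<0$. At $\tau=\tau_a$ the index $a$ is visible and $\lambda_a=1/t$. With $X_a$, $\check X_a$ and $\delta_o$ evaluated at this $\tau$, define
$$m_a^H:=\frac{\big(\mathbb E[\delta_o^{-1/2}\check X_a]\big)^2}{\mathbb E[\delta_o^{-1}X_a^2]}.$$
By (9), $m_a^H>0$.

**Theorem 5.** *Let $t_n$ be a possibly random sequence with $t_n\to t\ge\sqrt d$. For $a\le r_+$, the $a$th smallest eigenvalue of $H(t_n)$ converges to $E_a$. For every $\epsilon>0$, all other eigenvalues exceed $-\epsilon$ with high probability. If $\Pi_a^H$ projects onto the eigenvectors whose eigenvalues converge to $E_a$, then*
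$$\tfrac1n\langle\varphi_b,\Pi_a^H\varphi_c\rangle\to m_a^H\,\mathbb I\{b=c,\ \theta_b=\theta_a\}.$$
*The same holds for $H(-t_n)$, with the numbers $-\theta_a$, in decreasing order, in place of the $\theta_a$.*

With $t=\sqrt d$, every direction above the Kesten–Stigum threshold is found by $H(\sqrt d)$ or by $H(-\sqrt d)$.

This gives weak recovery in the sense of [1] for any number of communities. Let $v$ be a unit eigenvector belonging to an outlier with $\theta_a\ne1$. It has a nonvanishing correlation with some $\varphi_b$, $b\ge2$. Since $\phi_b$ has mean zero, the averages of $\sqrt n\,v_i$ over some two communities differ by at least a positive constant. Clipping the entries to $[-C,C]$ changes these averages by $O(1/C)$. Take $C$ large, call the clipped entries $\bar v_i$, and select each vertex independently with probability $(1+\bar v_i/C)/2$. The selected fractions of the two communities then differ by at least a positive constant.

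## 4 Discussions

### 4.1 Choice of $\tau$

A common default is $\tau=d$ [19]. In the symmetric model it works when $d\theta^2>1+1/d$. When $1<d\theta^2<1+1/d$, detection is possible, but the leading eigenvectors of $L_d$ are asymptotically orthogonal to the labels. Lowering $\tau$ by one removes this gap. Too little regularization also fails, since for $\tau<\theta^{-2}-1$ even isolated stars produce larger eigenvalues than any that could serve as a community outlier.

### 4.2 Limitations

We do not treat the two boundary values $1+\tau\in\{\theta_a^{-2},d^2\theta_a^2\}$ in Theorem 3. For $\tau<d-1$ we place the signal among a bounded number of leading eigenvectors, but we do not determine its position among them. The negative results concern $\ell_2$ correlation, and do not exclude a method that magnifies very small entries. Theorem 5 does not exclude negative eigenvalues that tend to zero. Outside the symmetric model we analyze randomized rounding, not $k$-means.

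## 5 Proofs

### 5.1 Proof of Lemma 2

*Walk sums.* Give each step of a walk out of a vertex $y$ the weight $t/\delta_y$, and give a walk the product of the weights of its steps. For $v\ne o$, let $w_v$ be the total weight of the walks from $v$ that stop on first reaching the parent of $v$. It depends only on the subtree below $v$. Decomposing at the returns to $v$ gives
$$\frac t{w_v}=\delta_v-t\sum_cw_c=s^2+\sum_c(1-tw_c), \tag{13}$$
where $c$ ranges over the children of $v$.

To justify (13), first restrict the walks to a bounded depth. Induction on that depth gives $w_v\le t/s^2\le1/s$. Then remove the restriction by monotone convergence. In particular $t/\delta_v\le w_v\le t/s^2$.

Now split a walk from $v$ to $o$ at its first visits to the ancestors of $v$. This gives
$$\Gamma_v(t)=\sqrt{\delta_o\delta_v}\;g\prod_{y\in(o,v]}w_y,\qquad g:=\frac1{\delta_o-t\sum_{|c|=1}w_c}\in\Big[\frac1{\delta_o},\frac1\tau\Big]. \tag{14}$$

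*Reduction to a path.* We use the many-to-one formula for a Poisson tree. The expectation of a sum over the vertices at depth $h$ equals $d^h$ times the expectation for a path $v_0,\dots,v_h$ with an independent copy of $T$ rooted at each $v_i$. Write $w_i:=w_{v_i}$. At an interior vertex of the path, (13) reads
$$\frac1{w_i}=\zeta_i-w_{i+1},\qquad\zeta_i:=\frac1t\Big(s^2+1+\sum_{c\text{ off the path}}(1-tw_c)\Big)\ge s+\frac1s. \tag{15}$$
The variables $\zeta_i$ are independent and identically distributed.

Set $\Delta_{-1}=0$, $\Delta_0=1$ and $\Delta_h=\zeta_h\Delta_{h-1}-\Delta_{h-2}$. By induction, $\Delta_h>0$ and $\Delta_{h-1}/\Delta_h\le1/s$. Suppose the recursion (15) holds for $1\le i\le h$, with any terminal value $w_{h+1}\in[0,1/s]$. Then $w_1,\dots,w_h$ lie in $(0,t/s^2]$, and another induction gives
$$(w_1\cdots w_h)^{-1}=\Delta_h-\Delta_{h-1}w_{h+1}.$$
Consequently, with $C_0:=s^2/\tau$,
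$$\Delta_h^{-1}\le w_1\cdots w_h\le C_0\Delta_h^{-1}. \tag{16}$$
The left inequality is an equality when $w_{h+1}=0$.

Let $\beta_h:=d^h\,\mathbb E\Delta_h^{-1}$. Take a product of length $h+h'$ with terminal value zero, and apply (16) to its first $h$ factors. By independence,
$$\beta_h\beta_{h'}\le\beta_{h+h'}\le C_0\beta_h\beta_{h'}.$$
Fekete's lemma shows that $\rho:=\lim_h\beta_h^{1/h}=\sup_h\beta_h^{1/h}$ exists, and
$$\rho^h/C_0\le\beta_h\le\rho^h,\qquad0<\rho\le dt/s^2. \tag{17}$$

For $h\ge1$, the two end factors in (14) satisfy
$$\delta_o^{-1/2}\le\sqrt{\delta_o}\,g\le\delta_o^{1/2}/\tau,\qquad t\delta_{v_h}^{-1/2}\le\sqrt{\delta_{v_h}}\,w_h\le t\delta_{v_h}^{1/2}.$$
The variables $\delta_o$, $\delta_{v_h}$ and $\Delta_{h-1}$ are independent. Hence $\Sigma_h\asymp t\beta_{h-1}\asymp t\rho^{h-1}$. Also $\Sigma_0=\mathbb E[\delta_og]\asymp1$.

*Parts 1 and 2.* The number $\Delta_h^{-1}$ is a product of $h$ walk sums, in which the step to $v_{h+1}$ is forbidden. So $\beta_h$ is a nonnegative combination of terms $t^\ell\prod_{j=1}^\ell(n_j+\tau)^{-1}$, with $\ell\ge h$ and positive integers $n_j$. Each term is log-convex in $\log t$ and in $\tau$. Log-convexity survives sums, powers and limits, so it holds for $\rho$. Thus $\rho$ is locally Lipschitz in each variable in the region $t<s$.

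Each $\beta_h$ increases to its boundary value as $t\uparrow s$ or as $\tau\downarrow t^2-1$. Since $\rho=\sup_h\beta_h^{1/h}$, so does $\rho$. This gives continuity at the boundary.

Because $\ell\ge h$, the ratio $\rho/t$ is nondecreasing in $t$. Hence $\rho$ is strictly increasing in $t$. The two limits follow from (17). Finally, $\log\rho$ is convex in $\tau$ and tends to $-\infty$, so it is strictly decreasing.

*Part 3.* Take $t=s$ and put $\gamma_v:=1/s-w_v\ge0$. Then (13) becomes $1/w_v=s+\sum_c\gamma_c$, which rearranges to
$$\gamma_v=\frac{w_v}s\sum_c\gamma_c.$$
Iterate this $h$ times and take expectations. The terminal subtree is independent of $\Delta_h$, so (16) gives
$$\mathbb E\gamma=(d/s)^h\,\mathbb E[w_1\cdots w_h\gamma_{h+1}]\in\big[s^{-h}\beta_h\,\mathbb E\gamma,\ C_0s^{-h}\beta_h\,\mathbb E\gamma\big].$$
If $\mathbb E\gamma>0$, this forces $\rho=s$. If $\mathbb E\gamma=0$, every $w_v$ equals $1/s$, and (16) gives $\rho=d/s$. Since $\rho\le d/s$ by (17), the claim follows when $s^2\ge d$.

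Suppose $s^2<d$. Consider the random walk that moves from $y$ to its parent with probability $s^2/\delta_y$, and to each child with probability $1/\delta_y$. A walk from $v$ to its parent has one more upward step than downward steps. Hence $sw_v$ is the probability that the random walk from $v$ ever reaches the parent.

By Lyons' theorem [14], this biased walk is almost surely transient on an infinite Galton–Watson tree whose mean offspring $d$ exceeds the bias $s^2$. Therefore $sw_v<1$ with positive probability. So $\mathbb E\gamma>0$ and $\rho=s$. ∎

### 5.2 Proofs of Proposition 1 and Proposition 2

*Proof of Proposition 1.* By Lemma 1 and (5),
$$\tfrac1n\langle\varphi_a,L^\ell\varphi_b\rangle\to\mathbb I\{a=b\}M_\ell(\theta_a),\qquad M_\ell(\theta):=\mathbb E\sum_v(L_T^\ell)_{ov}\theta^{|v|}.$$
For $a=b$, the left sides are the moments of a positive measure on $[-1,1]$. So the limits are the moments of a probability measure $\nu_a$ on $[-1,1]$. Uniform approximation by polynomials gives (7).

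Since $M_\ell(-\theta)=(-1)^\ell M_\ell(\theta)$, we may reflect $\nu_a$ and assume $\theta_a\ge0$. All terms below are then nonnegative, and Lemma 2 gives
$$\sum_{\ell\ge0}t^\ell M_\ell(\theta_a)=\sum_{h\ge0}\theta_a^h\Sigma_h(t)\asymp1+t\theta_a\sum_{h\ge0}\big(\theta_a\rho(t,\tau)\big)^h. \tag{18}$$

If $a$ is hidden, the series converges at $t=s$. Then $\int(sx)^{2\ell}d\nu_a\to0$, so $\nu_a(\{|x|\ge1/s\})=0$.

If $a$ is visible, the series converges for all $t<t_a$. The same argument confines the support to $[-1/t_a,1/t_a]$. By dominated convergence for the functions (8), and by (18),
$$m_a=\lim_{t\uparrow t_a}\Big(1-\frac t{t_a}\Big)\sum_\ell t^\ell M_\ell(\theta_a)\ge c\,\liminf_{t\uparrow t_a}\frac{t_a-t}{\rho(t_a,\tau)-\rho(t,\tau)}$$
for some $c>0$. The right side is positive because $\rho$ is Lipschitz near $t_a<s$. ∎

For Proposition 2 we need two known facts about the non-backtracking matrix $B$ of the graph.

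**Lemma 4** (Ihara–Bass formula, and Theorem 4 of [4]). *If the graph has $e$ edges, then*
$$\det(tI-B)=(t^2-1)^{e-n}\det H(t).$$
*In model (1), $B$ has one eigenvalue converging to $d\theta_a$ for each index $a$ with $d\theta_a^2>1$. With high probability, all its other eigenvalues have modulus at most $\sqrt d+o(1)$.*

In [4] the labels are deterministic and their proportions converge at a polynomial rate. Our labels satisfy this almost surely, so we may condition on them.

*Proof of Proposition 2.* A component that is a star with $j$ leaves gives $L$ the eigenvalue $s^{-1}\sqrt{j/(j+\tau)}$. For a large fixed $j$ this exceeds $1/s-\epsilon$. By Lemma 1, the number of such components is linear in $n$.

Now let $s^2\ge d$. Then $a$ is visible exactly when $d|\theta_a|>s$. Let $q$ be the number of indices with $d\theta_a>s$. Fix $s'>s$ and put $\tau':=s'^2-1$. By Lemma 4, with high probability $\det H(t)$ has at most $q$ zeros in $(s',\infty)$, counted with multiplicity.

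The matrix $H(t)$ is positive definite for large $t$. So each ordered eigenvalue that is negative at $s'$ vanishes somewhere in $(s',\infty)$. At a point where $j$ of them vanish, the determinant has a zero of order at least $j$. Hence $H(s')$ has at most $q$ negative eigenvalues. On a subspace of codimension at most $q$, therefore,
$$s'\,x^{\mathsf T}Ax\le x^{\mathsf T}D_{\tau'}x\le(\tau'/\tau)\,x^{\mathsf T}D_\tau x.$$
Thus at most $q$ eigenvalues of $L$ exceed $\tau'/(\tau s')$. This number is below $1/s+\epsilon$ when $s'$ is close to $s$. The same argument with $H(-s')$ bounds the number of eigenvalues below $-1/s-\epsilon$ by the number of indices with $d\theta_a<-s$. ∎

### 5.3 Proofs of Theorem 3, Theorem 4, and Proposition 3

*Proof of Theorem 3.* Let $a$ be hidden and $K=o(n)$. By Proposition 2, with high probability the $K$ leading eigenvalues have modulus above $1/s-\epsilon$. Applying (7) to a continuous cutoff gives, with high probability,
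$$\|P_K\varphi_a\|^2/n\le\nu_a(\{|x|\ge1/s-2\epsilon\})+\epsilon.$$
The right side tends to zero with $\epsilon$, by Proposition 1.

Let $a$ be visible, and fix $x_0\in(1/s,|\lambda_a|)$. By Lemma 3 and Markov's inequality, there is $K$ with $\mathbb P(N(x_0)>K)\le\epsilon/2$ for all $n$. Take a continuous $f$ with values in $[0,1]$ that vanishes on $[-x_0,x_0]$ and has $f(\lambda_a)=1$. When $N(x_0)\le K$ we have $P_K\succeq f(L)$. Now apply (7), noting that $\int f\,d\nu_a\ge m_a$. ∎

*Proof of Theorem 4.* Let $a$ be visible, and let $I_a:=\{b:\theta_b=\theta_a\}$. Take a continuous $f\ge0$ with $f(\lambda_a)=1$, supported in a small interval around $\lambda_a$. By (7), the matrix $(\langle\varphi_b,f(L)\varphi_c\rangle/n)_{b,c\in I_a}$ converges to a positive multiple of the identity. So with high probability the interval contains at least $|I_a|$ eigenvalues.

These lower bounds add up to $r$, which is the upper bound in Proposition 2. Together with the first part of that proposition, this proves the claims about eigenvalues. It also shows, through (7), that every $\nu_b$ is supported on $[-1/s,1/s]\cup\{\lambda_c:c\text{ visible}\}$.

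Choose $f$ to equal one near $\lambda_a$. Then $\Pi_a=f(L)$ with high probability, and $f$ agrees with the indicator of $\{\lambda_a\}$ on the support of every $\nu_b$. The $k\times k$ matrix on the left of (10) thus converges to $\mathrm{diag}(\nu_b(\{\lambda_a\}))$. This limit has rank at most $|I_a|$, and its entries for $b\in I_a$ equal $m_a>0$. The remaining entries must vanish, which proves (10).

Applying (7) to $(f-p)^2$ and using the isometry gives (11). Finally, Lemma 1 gives the limiting empirical law of $(z_i,(p(L)\varphi_a)_i)$ for each polynomial $p$. Test against bounded Lipschitz functions and let $X_a(p)\to X_a$ in $L^2$. By (11), the last claim follows. ∎

*Proof of Proposition 3.* Write $X:=X_2$. We generate the labels on $T$ by the usual percolation construction [8]. Open each edge independently with probability $\theta$. Give each vertex $u$ an independent uniform sign $\varepsilon_u$, and label each open cluster with the sign of its top vertex. Let $C_u$ be the cluster with top $u$, and let $C_u$ be empty if $u$ is not a top. Then
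$$X_2(p)=\sum_u\varepsilon_u\alpha_u(p),\qquad\alpha_u(p):=\sum_{v\in C_u}p(L_T)_{ov},\qquad\mathbb E\sum_u\alpha_u(p)^2=\int p^2d\nu_2.$$

Pass first from the Taylor polynomials of $f_t$ to $f_t$, by monotone convergence. Then let $t\uparrow t_2$ along a deterministic sequence for which the coefficients converge almost surely in $\ell_2$. We obtain
$$X=\sum_u\varepsilon_u\alpha_u,\qquad\alpha_u=\lim_t\Big(1-\frac t{t_2}\Big)\sum_{v\in C_u}\Gamma_v(t)\ge0. \tag{19}$$
The coefficients depend only on the percolated tree. They satisfy $\sum_u\alpha_u^2<\infty$ almost surely, and $\mathbb E\alpha_o=\mathbb E[z_oX]=m_2>0$.

*Step 1: the sign of $X$ is informative.* Choose $h$ so that $\alpha_o^2>\sum_{|u|>h}\alpha_u^2$ with positive probability. Open all edges in the first $h$ generations. By (19), this replaces $\alpha_o$ by $\sum_{|u|\le h}\alpha_u$ and sets $\alpha_u=0$ for $1\le|u|\le h$. The other coefficients do not change.

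Given $T$, only finitely many edges are modified. So the law of the new configuration is absolutely continuous with respect to the original law. It follows that
$$\mathbb P\Big(\alpha_o^2>\sum_{u\ne o}\alpha_u^2\Big)>0.$$
Write $z_oX=\alpha_o+S$. Given the percolated tree, $S$ is symmetric with variance $\sum_{u\ne o}\alpha_u^2$. Using $\alpha_o\ge0$ and then Chebyshev's inequality,
$$\mathbb E\,\mathrm{sgn}(z_oX)=\tfrac12\mathbb E\big[\mathrm{sgn}(\alpha_o+S)+\mathrm{sgn}(\alpha_o-S)\big]\ge\mathbb P(|S|<\alpha_o)>0.$$

*Step 2: almost surely, $X=0$ exactly when $T$ is finite.* If $T$ is finite, (14) and (19) give $X=0$. For $u\ne o$, define along the same sequence of $t$
$$Y_u:=\limsup_t\Big(1-\frac t{t_2}\Big)\sum_v\sqrt{\delta_v}\prod_{y\in[u,v]}w_y.$$
The sum is over $u$ and those descendants that are joined to $u$ by an open path. Thus $Y_u$ depends only on the percolated subtree below $u$.

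If $Y_u$ were almost surely zero, (14) and (19) would give $\alpha_o=0$ almost surely. So $Y_u>0$ with positive probability. The same formulas show that $\alpha_u>0$ whenever $Y_u>0$ and the edge above $u$ is closed.

Given the first $h$ generations of $T$, these events are independent for the vertices at depth $h$, and have the same positive probability. On survival the generation sizes tend to infinity. Hence infinitely many $\alpha_u$ are positive, almost surely on survival. By the Erdős–Littlewood–Offord inequality, a sum of $j$ independent signs with nonzero coefficients takes any given value with probability $O(j^{-1/2})$. Conditioning on the other signs and letting $j\to\infty$ shows that $X\ne0$ almost surely on survival.

*Step 3: passage to the limit.* By Theorem 4, the empirical law of $(z_i,y_i)$ converges to that of $(z_o,X)$. By Lemma 1, the fraction of vertices in tree components is asymptotically at least $\mathbb P(T\text{ finite})=\mathbb P(X=0)$. At these vertices $y_i=0$.

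So the fraction of vertices with $0<|y_i|<\epsilon$ is asymptotically at most $\mathbb P(0<|X|\le\epsilon)$, which tends to zero with $\epsilon$. We may therefore approximate $\mathrm{sgn}(x)$ by $\max\{-1,\min\{1,x/\epsilon\}\}$, and conclude that
$$\frac1n\sum_iz_i\,\mathrm{sgn}(y_i)\to\mathbb E\,\mathrm{sgn}(z_oX)>0.$$
The fair coins contribute $o(1)$ to the overlap. This proves the proposition. ∎

### 5.4 Proofs of Theorem 5, Theorem 1, and Theorem 2

*Proof of Theorem 5.* Fix $\tau>t^2-1$, different from every $\tau_a$. Then $\tau>d-1$ and $1/t>1/s$. By (12) and Sylvester's law of inertia, the number of eigenvalues of $H(t_n)$ below $t_n^2-1-\tau$ equals the number of eigenvalues of $L_\tau$ above $1/t_n$. By Theorem 4 and Lemma 2, with high probability this number is
$$\#\{a:\theta_a\rho(t,\tau)>1\}=\#\{a\le r_+:\tau<\tau_a\}.$$
Taking $\tau$ on either side of each $\tau_a$, and close to $t^2-1$, proves the claims about eigenvalues.

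Now set $\tau=\tau_a$. Let $v$ be a unit eigenvector of $H(t_n)$ whose eigenvalue converges to $E_a$, and put $u:=D_\tau^{1/2}v$. By (12),
$$\|(I-t_nL_\tau)u\|\to0.$$
By Theorem 4, the eigenvalues of $L_\tau$ outside the range of $\Pi_a$ stay away from $1/t$. Therefore
$$\|u-\Pi_au\|\to0. \tag{20}$$

By (10), the vectors $\Pi_a\varphi_b$ with $b\in I_a$ span the range of $\Pi_a$ with high probability. Since $D_\tau^{-1/2}$ is bounded, $v$ lies within $o(1)$ of the span of
$$\tilde v_b:=n^{-1/2}D_\tau^{-1/2}\Pi_a\varphi_b,\qquad b\in I_a.$$
This span has the same dimension as the range of $\Pi_a^H$. Hence the two orthogonal projections differ by $o(1)$ in operator norm.

Given $T$, the labels along any path form a stationary reversible chain. Thus
$$\mathbb E[\phi_b(z_x)\phi_c(z_y)\mid T]=\mathbb I\{b=c\}\,\theta_b^{\mathrm{dist}(x,y)}.$$
Combining this with Lemma 1, (9) and (11), we get
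$$\langle\tilde v_b,\tilde v_c\rangle\to\mathbb I\{b=c\}\,\mathbb E[\delta_o^{-1}X_a^2],\qquad n^{-1/2}\langle\tilde v_b,\varphi_c\rangle\to\mathbb I\{b=c\}\,\mathbb E[\delta_o^{-1/2}\check X_a].$$
The first limit holds for $b,c\in I_a$, and the second for $b\in I_a$ and all $c$. They give the stated limit for $\Pi_a^H$. For $H(-t_n)$, replace $L_\tau$ by $-L_\tau$ throughout. ∎

*Proof of Theorem 1.* Apply Theorem 5 with $t=\sqrt d$. Here $r_+=2$ and $E_1<E_2<0$. The observed average degree converges to $d$, so its square root is an admissible $t_n$.

The eigenvalue of $v$ is negative with high probability, so by (4), $v$ vanishes on all tree components. Take $\tau=\tau_2$ and $u=D_\tau^{1/2}v$. Then $u$ has the same signs as $v$, and $\|u\|\ge\sqrt\tau$. The projection $\Pi_2$ has rank one. By (10) and (20), the vector $y=\pm\sqrt{nm_2}\,u/\|u\|$, with a suitable sign, satisfies the assumptions of Proposition 3. ∎

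*Proof of Theorem 2.* Parts 1 and 2 are Theorem 3 for $a=2$. In part 3 both indices are visible and $\lambda_1>\lambda_2>1/s$. By Theorem 4, the second eigenvector spans the range of $\Pi_2$. By (4), it vanishes on all tree components. Now apply Proposition 3 with $y=\Pi_2z$. ∎

## 6 Proof of Lemma 3

We compare a graph on $2n$ vertices with two independent graphs on $n$ vertices. This interpolation comes from the theory of spin glasses [9, 3]. Controlling outliers through expected traces of smooth functions goes back to [10]. In this section $C$ denotes constants that depend only on the model and on $\tau$.

*Poisson edges.* Replace each $A_{ij}$, $i<j$, by a Poisson variable with the same conditional mean. The two graphs can be coupled so that the expected number of differing edges is $O(1)$. The count $N(x)$ is the total number of negative eigenvalues of $xD_\tau-A$ and $xD_\tau+A$. One edge changes each of these matrices by a matrix of rank at most two. It therefore suffices to treat the Poisson multigraph, whose matrix (3) we denote by $L^{(n)}$.

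Let $\omega\in\mathbb C$ satisfy $|\omega|\le3$ and $\eta:=|\mathrm{Im}\,\omega|\in(0,1]$. Put $F_n(\omega):=\mathbb E\,\mathrm{Tr}(\omega-L^{(n)})^{-1}$. We claim that
$$|F_{2n}(\omega)-2F_n(\omega)|\le C\eta^{-C}. \tag{21}$$

*Interpolation.* Take $2n$ vertices, with $\chi_i=1$ on the first half and $\chi_i=-1$ on the second. For $\kappa\in[0,1]$, give the pair $ij$ a Poisson number of edges with mean $Q_{z_iz_j}(1+\kappa\chi_i\chi_j)/(2n)$. At $\kappa=0$ this is the model on $2n$ vertices. At $\kappa=1$ it is two independent copies of the model on $n$ vertices.

Let $J_{ij}$ be the change in $\mathrm{Tr}(\omega-L)^{-1}$ caused by adding one edge $ij$. Differentiating the Poisson expectation gives
$$\frac d{d\kappa}\mathbb E\,\mathrm{Tr}(\omega-L)^{-1}=\frac1{4n}\,\mathbb E\sum_{i\ne j}\chi_i\chi_jQ_{z_iz_j}J_{ij}. \tag{22}$$

*The effect of one edge.* Let $R:=(\omega D_\tau-A)^{-1}$ and $R':=\partial_\omega R=-RD_\tau R$. Both are symmetric. Since $R=D_\tau^{-1/2}(\omega-L)^{-1}D_\tau^{-1/2}$, on every multigraph
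$$\|R\|\le(\tau\eta)^{-1},\qquad\|R'\|\le\tau^{-1}\eta^{-2}. \tag{23}$$
Adding the edge $ij$ multiplies $\det(\omega D_\tau-A)$ by
$$q_{ij}:=\det\left[I_2+\begin{pmatrix}\omega&-1\\-1&\omega\end{pmatrix}\begin{pmatrix}R_{ii}&R_{ij}\\R_{ij}&R_{jj}\end{pmatrix}\right].$$
The same formula for removing the edge, with (23) applied to the new graph, gives $|q_{ij}|^{-1}\le C\eta^{-2}$. Since $\mathrm{Tr}(\omega-L)^{-1}$ is the logarithmic derivative of $\det(\omega D_\tau-A)$, we have $J_{ij}=\partial_\omega q_{ij}/q_{ij}$.

View $x_i:=(R_{ii},R'_{ii})$ and $y_{ij}:=(R_{ij},R'_{ij})$ as points of $\mathbb R^4$. For fixed $\omega$, the increment $J_{ij}$ is a ratio of two polynomials in $(x_i,x_j,y_{ij})$, of bounded degree and with bounded coefficients. The arguments have size at most $C\eta^{-2}$, and the denominator has modulus at least $\eta^2/C$.

Multiply this ratio by smooth cutoffs in the arguments and in the denominator. We obtain
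$$J_{ij}=\Psi(x_i,x_j,y_{ij}),$$
where $\Psi$ is deterministic, smooth, and supported in a ball of radius $C\eta^{-2}$. Its derivatives up to order $20$ are bounded by $C\eta^{-C}$. Taylor's formula in the last argument gives
$$J_{ij}=\Psi_0(x_i,x_j)+\sum_{l=1}^4\Psi_l(x_i,x_j)\,y_{ij}^{(l)}+O\big(\eta^{-C}|y_{ij}|^2\big). \tag{24}$$
By Fourier inversion, each $\Psi_l(x,x')$, $0\le l\le4$, is an integral of the functions $e^{\mathrm i\xi\cdot x}e^{\mathrm i\xi'\cdot x'}$ against a density $\widehat\Psi_l$ satisfying
$$\iint(1+|\xi|)(1+|\xi'|)\,|\widehat\Psi_l(\xi,\xi')|\,d\xi\,d\xi'\le C\eta^{-C}. \tag{25}$$

We now show that each part of (24) contributes at most $Cn\eta^{-C}$ to the expected sum in (22). We may include the terms with $i=j$, at a cost of the same order.

*The remainder.* By (23), $\sum_{i,j}|y_{ij}|^2=\|R\|_{\rm F}^2+\|R'\|_{\rm F}^2\le Cn\eta^{-4}$.

*The linear terms.* Fix $\xi,\xi'$ and a pair of labels. The corresponding sum over $i,j$ is a bilinear form in the real or imaginary part of $R$ or $R'$. It is evaluated at two vectors whose entries have modulus at most one. By (23) it is at most $Cn\eta^{-2}$. Now integrate using (25).

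*The constant term.* For fixed $\xi,\xi'$ the sum equals $\sum_{a,b}Q_{ab}S_a(\xi)S_b(\xi')$, where
$$S_a(\xi):=\sum_i\chi_i\,\mathbb I\{z_i=a\}\,e^{\mathrm i\xi\cdot x_i}.$$
Exchanging the two halves shows that $\mathbb ES_a(\xi)=0$.

Adding or removing one edge changes $R$ by a matrix of rank at most $2$, and $R'$ by one of rank at most $6$. The sum of the moduli of the diagonal entries of a matrix is at most its rank times its norm. So one edge changes $S_a(\xi)$ by at most $C|\xi|\eta^{-2}$.

Generate the graph from the labels and from an independent unit-rate Poisson process for each pair, counting the points below the prescribed mean. Only points below $\max_{a,b}Q_{ab}/n$ can matter. Resampling one process changes a number of edges whose second moment is $O(1/n)$. Resampling one label changes one indicator, and a number of edges whose second moment is $O(1)$. The Efron–Stein inequality gives
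$$\mathbb E|S_a(\xi)|^2\le Cn(1+|\xi|)^2\eta^{-4}.$$
The Cauchy–Schwarz inequality and (25) give the required bound.

Thus (22) is at most $C\eta^{-C}$ in modulus. Integrating over $\kappa$ proves (21).

*Conclusion.* Let $f\ge0$ be smooth and supported in $(-2,2)$. Choose it to vanish on $[-1/s,1/s]$ and to equal one where $1/s+\epsilon\le|x|\le1$. Put $e_n:=\mathbb E\,\mathrm{Tr}f(L^{(n)})$.

The Helffer–Sjöstrand formula writes $f(x)$ as an integral of $(\omega-x)^{-1}$ over $|\mathrm{Re}\,\omega|\le2$, $|\mathrm{Im}\,\omega|\le1$. The density can be chosen to vanish to any prescribed order on the real axis. Hence (21) gives
$$|e_{2n}-2e_n|\le C_f$$
for a constant $C_f$ independent of $n$.

On the other hand, Lemma 1, the coupling and polynomial approximation show that $e_n/n\to\mathbb Ef(L_T)_{oo}$. This limit is zero by (4). Summing along $n,2n,4n,\dots$ yields
$$\frac{e_n}n=\sum_{j\ge0}\Big(\frac{e_{2^jn}}{2^jn}-\frac{e_{2^{j+1}n}}{2^{j+1}n}\Big)\le\sum_{j\ge0}\frac{C_f}{2^{j+1}n}=\frac{C_f}n.$$
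Therefore $\mathbb EN(1/s+\epsilon)\le e_n\le C_f$ in the Poisson model, and the lemma follows. ∎
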